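# A short proof of the tournament tiling theorem for digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow, DeBiasio, Molla and Treglown proved that, for $r\ge4$ and large $n$ divisible by $r$, every $n$-vertex digraph of minimum total degree at least $2(1-1/r)n-1$ can be partitioned into $r$-vertex subdigraphs, each containing every tournament on $r$ vertices. We give a short elementary proof that uses neither the regularity lemma nor absorbing sets.

## 1. Introduction

Digraphs have no loops and at most one arc in each direction between two vertices. We write $\delta(G)$ for the minimum total degree.

**Theorem 1** (Czygrinow, DeBiasio, Molla and Treglown [3]). *For every $r\ge4$ there is $n_0$ such that the following holds. If $G$ is a digraph on $n\ge n_0$ vertices, $r\mid n$, and $\delta(G)\ge 2(1-1/r)n-1$, then $V(G)$ can be partitioned into $r$-sets, each inducing a digraph that contains every tournament on $r$ vertices.*

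**Previous work.** The degree bound is sharp, and the theorem implies the Hajnal–Szemerédi theorem [6] for large $n$. The case of transitive tournaments holds for all $n$ [2], and results of that kind were recently reduced to the Hajnal–Szemerédi theorem [1]. Treglown [14] treated any one fixed tournament under a semidegree condition.

The Hajnal–Szemerédi theorem itself has short proofs by Kierstead and Kostochka [9] and by DeBiasio [4]. Niu and Zhang [12] and Gao and Shan [5] showed that simple graphs of maximum degree at most $2k-1$ have equitable partitions into $k$ forests. These results do not give Theorem 1, because deleting an oriented forest from a complete digraph can destroy every copy of some spanning tournament.

To my knowledge, the only previous proof of Theorem 1 is the original one. It uses a multigraph regularity lemma, a stability theorem for almost perfect tilings, an absorbing lemma, and a long extremal analysis.

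**What is new.** The contribution is a simpler proof of the full theorem. It also gives the multigraph form proved in [3]. There are three main simplifications.

- One round of random thinning replaces the regularity lemma (Lemma 5).
- One exchange argument, governed by a single inequality, replaces both the stability theorem and the absorbing lemma (Lemma 7).
- All parts of an extremal configuration are balanced by a common procedure (Lemma 9 and Section 6).

We allow slightly more shapes of tile than [3] does, which does not affect Theorem 1. As in [3], no explicit $n_0$ is given.

Several ideas are borrowed. Passing to multigraphs and using edge-minimal matchings comes from [2, 3]; compare Lovász [11]. Shifting vertices along paths of tiles goes back to [6, 9]. The thinning is in the spirit of Rödl's nibble [13]. Balancing with oversized sets and finishing with Hall's theorem follows [3, 10].

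Only two outside results are used.

- *Hall's theorem*, in this form: a bipartite graph with two sides of size $m$ and minimum degree at least $m/2$ has a perfect matching.
- *Hoeffding's inequality* [8]: a sum of at most $n$ independent random variables with values in $[0,c]$ differs from its mean by at least $x$ with probability at most $2e^{-2x^2/(c^2n)}$.

## 2. Passing to the complement

Multigraphs are loopless, with multiplicities $\mu(uv)\le2$. Edges and degrees are counted with multiplicity. For a vertex set $X$, let $d(u,X)$ be the number of edges from $u$ to $X$. Let $e(X)$ and $\Delta(X)$ be the number of edges and the maximum degree of the multigraph induced by $X$. Let $P_i$ be the path with $i$ vertices and single edges.

A vertex set is **clean** if it induces a disjoint union of copies of $P_1$ and $P_2$. It is **good** if it induces a disjoint union of copies of the six *basic* graphs
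$$P_1,\quad P_2,\quad P_3,\quad P_4,\quad P_5\sqcup P_1,\quad P_5\sqcup P_2.$$
Thus a union of disjoint good sets with no edges between them is good. An **$s$-tiling** is a family of disjoint good $s$-sets, called tiles. It is *perfect* if it covers every vertex.

**Theorem 2.** *For every $r\ge1$ and all sufficiently large $k$, every multigraph with $rk$ vertices and maximum degree at most $2k-1$ has a perfect $r$-tiling.*

The link with tournaments is the next lemma. The facts about paths in its proof are small cases of a theorem of Havet and Thomassé [7], but we check them directly.

**Lemma 3.** *Let $J$ be an orientation of a disjoint union of basic graphs. Every tournament $T$ with $|T|=|J|$, other than the cyclic triangle, contains $J$.*

*Proof.* We can divide $T$ into two nonempty parts of any prescribed sizes so that neither is a cyclic triangle. Indeed, any four vertices contain a transitive triple, which settles the case in which exactly one size is 3. If both sizes are 3, there are
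$$\sum_v\binom{d^+(v)}2\ge\sum_v(2d^+(v)-3)=12$$
transitive triples and only ten pairs of complementary triples.

By induction we may therefore assume that $J$ is basic. The cases $P_1,P_2,P_3$ are immediate. It remains to embed each oriented $P_4$ in every 4-vertex tournament, and each oriented $P_5$ in every 6-vertex tournament.

*The path $abcd$.* Up to relabelling and reversing all arcs, the orientations are
$$a\to b\to c\to d,\qquad a\to b\to c\leftarrow d,\qquad a\leftarrow b\to c\leftarrow d.$$
A vertex of out-degree 3 can serve as $a$, $d$, $b$, respectively. If there is none, take two vertices $x\to y$ of out-degree 2 and put $b=y$. In the first two cases put $a=x$ and order the other two vertices suitably. In the third, put $d=x$ and let $c$ be its other out-neighbour.

*The path $abcde$.* We may assume $c\to b$. Note that any two out-neighbours of $c$, suitably ordered, can serve as $a,b$. The analogous statement holds for $d,e$.

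Suppose $d\to c$. Any vertex with in- and out-degree at least 2 can serve as $c$. At most three vertices have out-degree at most 1, and likewise for in-degree. So if there is no such vertex, the tournament is one cyclic triangle dominating another. Take $d\to c$ in the first triangle, a suitable neighbour $e\ne c$ of $d$, and two unused vertices of the second triangle as $a,b$.

Suppose $c\to d$. Any vertex of out-degree at least 4 can serve as $c$. If there is none, take $v$ with out-neighbourhood $O$ of size 3 and in-neighbourhood $I$; some arc then goes from $O$ to $I$. If an arc between $O$ and $I$ can serve as $de$ with $d\in O$, or as $ba$ with $b\in O$, then $v$ and the rest of $O$ complete the path. Otherwise $O$ dominates $I$, and the path has $a\to b$ and $e\to d$. Put $a,c,e$ in $O$ and $b,d$ in $I$. ∎

*Proof of Theorem 1 from Theorem 2.* Let $k=n/r$. Form a multigraph $H$ with one edge for each arc missing from $G$. Then $\Delta(H)\le2(n-1)-\delta(G)\le2k-1$, so $H$ has a perfect $r$-tiling.

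Let $X$ be a tile and $T$ an $r$-vertex tournament. By Lemma 3 we can place $T$ on $X$ so that it contains the reverse of every missing arc. This copy of $T$ uses no missing arc, so it lies in $G[X]$. ∎

The partition depends only on $H$, not on the directions of the arcs. This is the multigraph form of the theorem in [3].

## 3. Three elementary lemmas

**Lemma 4.** *In (a)–(c), let $X$ be clean and $u\notin X$.*

(a) *If $d(u,X)\le2$ and no component of $X$ receives two edges from $u$, then $X+u$ is good unless it induces $P_5$. In particular, $X+u$ is good if $d(u,X)\le1$.*

(b) *If $d(u,X)\le1$ and $X+u$ is not clean, then for some $x\in X$ the set $X+u-x$ is clean and has fewer edges than $X$.*

(c) *If $d(u,X)\le3$ and $X\ne\emptyset$, then $X+u-x$ is good for some $x\in X$.*

(d) *Every set $U$ with $|U|>(s-1)(\Delta(U)/2+1)$ contains a clean $s$-set.*

*Proof.* (a) The component of $u$ is a path on at most five vertices, and the rest is clean.

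(b) Delete the neighbour of $u$.

(c) If $u$ sends at least two edges to one component, let $x$ be a vertex of that component receiving the most. Otherwise let $x$ be a neighbour of $u$, non-isolated in $X$ if possible, or any vertex if $u$ has no neighbour. Now (a) applies to $X-x$. In its exceptional case, $X-x$ consists of two edges, each containing a neighbour of $u$. Then $x$ is isolated in $X$ and $\mu(ux)\le1$, contrary to the choice of $x$.

(d) Take a largest clean $X\subseteq U$, with as few edges as possible. By (b), every other vertex of $U$ sends at least two edges to $X$. Hence $|U|\le|X|(\Delta(U)/2+1)$. ∎

**Lemma 5.** *Fix $s\ge1$. In any sequence of multigraphs $H$ of order $n\to\infty$ with $\Delta(H)\le(2/s+o(1))n$, disjoint clean $s$-sets cover all but $o(n)$ vertices.*

*Proof.* Let $\ell=\ell(H)$ be the least possible number of uncovered vertices. Let $\lambda$ be the supremum of $\limsup\ell/n$ over all such sequences.

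Take a tiling by clean $s$-sets that misses $\ell$ vertices and has the fewest edges inside tiles. By Lemma 4(b), if $u$ is uncovered and $d(u,Y)\le1$ for a tile $Y$, then $Y+u$ is clean. Choose a maximal family of disjoint such pairs $(u,Y)$, say $m$ of them.

Let $L$ be the set of unpaired uncovered vertices. Each sends at least two edges to each of the $(n-\ell)/s-m$ unpaired tiles. Hence $\Delta(L)\le2\ell/s+2m+o(n)$. Since $L$ contains no clean $s$-set, Lemma 4(d) gives
$$\ell-m\le(s-1)(\ell/s+m)+o(n),\qquad\text{so}\qquad m\ge\ell/s^2-o(n).$$

We have partitioned the vertices into blocks: clean $(s+1)$-sets, clean $s$-sets, and $\ell-m$ singletons. Put $q=1/(s+1)$ and treat the blocks independently. From each $(s+1)$-block remove a uniformly random $s$-subset. Remove each other block entirely with probability $1-q$. Every vertex survives with probability $q$.

By Hoeffding's inequality with $x=n^{2/3}$ and a union bound, there is an outcome in which:

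- $qn+o(n)$ vertices survive;
- they induce maximum degree at most $2qn/s+o(n)$;
- $(1-q)(\ell-m)+o(n)$ of the singletons are removed.

By the definition of $\lambda$, clean $s$-sets cover all but at most $\lambda qn+o(n)$ survivors. Adding the removed $s$-sets gives
$$\ell\le(1-q)(1-s^{-2})\ell+\lambda qn+o(n).$$
Thus $\lambda\le\bigl(1-(1-q)s^{-2}\bigr)\lambda$, and $\lambda=0$. ∎

**Lemma 6.** *Consider $p$ families, each of $m$ vertex sets, with all the sets disjoint. Suppose each set has edges to at most $m/(2p)$ sets of the other families. Then the sets can be arranged in $m$ groups, each with one set from every family and no edges between its sets.*

*Proof.* Add the families one at a time. Each current group has no edges to at least $m/2$ sets of the next family, and vice versa. Apply Hall's theorem. ∎

## 4. The exchange argument

Suppose that Theorem 2 fails for some $r$, and fix counterexamples $H=H_k$ for infinitely many $k$. From now on all sets depend on $k$, and assertions are made for large $k$. Asymptotic estimates refer to $k\to\infty$ and are uniform over the vertices and tiles they concern.

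For a fixed integer $s\ge1$, an **$s$-part** is a set $C\subseteq V(H)$ of size $sk+o(k)$.

- It **splits** if, for some integer $1\le s'<s$, it can be partitioned into an $s'$-part and an $(s-s')$-part with $o(k^2)$ edges between them.
- It is **almost bipartite** if $s\ge2$ and it can be partitioned into *sides* $A,B$ of size $sk/2+o(k)$ with $e(A)+e(B)=o(k^2)$.

Changing $o(k)$ vertices affects neither property.

**Lemma 7.** *Let $C$ be an $s$-part whose size is divisible by $s$. Suppose there is no subsequence on which $C$ splits or is almost bipartite. Then $C$ has a perfect $s$-tiling.*

*Proof.* Suppose not, and pass to a subsequence on which this fails. Clearly $s\ge2$.

**Step 1: an extremal tiling.** By Lemma 5, some tiling of $C$ by clean $s$-sets misses only $\ell=o(k)$ vertices, where $\ell\ge1$. Choose an integer $t\to\infty$ with $t^2\ell=o(k)$. Take an $s$-tiling of $C$ minimizing
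$$t^2\cdot\#\{\text{uncovered vertices}\}+\#\{\text{tiles that are not clean}\}.\tag{1}$$
The minimum is $o(k)$, so there are $k+o(k)$ clean tiles. In the rest of this proof, "tile" means one of these clean tiles.

For $u,v\in C$, write $u\to v$ if $v$ lies in a tile $Y$ with $u\notin Y$ and $Y+u-v$ is good. Call a nonempty set $K\subseteq C$ **closed** if every vertex of $K$ has $o(k)$ out-neighbours outside $K$.

**Step 2: an inequality for closed sets.** Let $K$ be closed. Suppose that $f$ tiles lie inside $K$, that $g$ are disjoint from $K$, and that the other $h$ are *mixed*. Let $F$ be the union of the tiles inside $K$.

Fix $u\in K$. All but $o(k)$ of the tiles $Y\not\subseteq K$ avoid $u$ and contain no out-neighbour of $u$ outside $K$. For such $Y$, Lemma 4(a) gives $d(u,Y-y)\ge2$ for every $y\in Y\setminus K$. Hence $d(u,Y)\ge2$, and if equality holds, both edges go to $Y\cap K$. If moreover $Y\cap K=\emptyset$, Lemma 4(c) gives $d(u,Y)\ge4$.

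Let $x(u)$ count the mixed tiles with $d(u,Y)\ge3$. Then
$$2k\ge d(u,F)+2h+x(u)+4g-o(k).$$
Since $f+g+h=k+o(k)$, we obtain
$$d(u,F)+x(u)\le2(f-g)+o(k)\qquad\text{for all }u\in K.\tag{2}$$

**Step 3: every closed set has $f-g=\Omega(k)$.** Otherwise, by (2), $f-g=o(k)$ on a subsequence. Then every $u\in K$ has $d(u,F)=o(k)$, and has $d(u,Y\cap K)=2$ for all but $o(k)$ mixed tiles $Y$. Counting the edges between $F$ and $K\setminus F$ from both ends gives $fh=o(k^2)$. On a further subsequence, either $h=o(k)$ or $f=o(k)$.

Suppose $h=o(k)$. Then $f,g=k/2+o(k)$ and $e(F)=o(k^2)$. Every vertex of $F$ sends at least $4g-o(k)=2k-o(k)$ edges to $C\setminus F$. Both $F$ and $C\setminus F$ have size $sk/2+o(k)$, so the degree bound forces $e(C\setminus F)=o(k^2)$. Thus $C$ is almost bipartite, a contradiction.

Suppose $f=o(k)$. Then all but $o(k)$ tiles are mixed, so we may assume $|K|/k\to\rho\in[1,s-1]$. Each $u\in K$ sends $2k-o(k)$ edges into $K$, so $o(k^2)$ edges leave $K$. Also, all but $o(k)$ tiles $Y$ satisfy
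$$2k\,|Y\cap K|\ge\sum_{u\in K}d(u,Y\cap K)\ge2|K|-o(k),$$
and hence $|Y\cap K|\ge\lceil\rho\rceil$. Summing over tiles gives $\rho\ge\lceil\rho\rceil$. So $\rho$ is an integer and $C$ splits, a contradiction. This completes Step 3.

It follows that any two closed sets intersect. Indeed, disjoint closed sets with parameters $f,g$ and $f',g'$ would give $f\le g'<f'\le g<f$. Consequently, *the intersection of two closed sets is closed*.

**Step 4: gaining a tile.** For an uncovered vertex $u$, let $K_1$ be its out-neighbourhood. At most $k/2$ tiles receive four or more edges from $u$, so $|K_1|\ge k/2-o(k)$ by Lemma 4(c). Define
$$K_{i+1}=K_i\cup\{v: v\text{ has at least }t^2\text{ in-neighbours in }K_i\}.$$
For some $i\le t$ we have $|K_{i+1}\setminus K_i|\le|C|/t$. Then at most $|C|^2/t+t^2|C|=o(k^2)$ arcs leave $K_i$. Deleting $o(k)$ vertices from $K_i$ therefore gives a closed set $K(u)$.

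There are at least $s$ uncovered vertices, say $u_1,\dots,u_s$. Apply Steps 2 and 3 to the closed set $K=K(u_1)\cap\dots\cap K(u_s)$. We get
$$|F|=sf,\qquad f=\Omega(k),\qquad\Delta(F)\le2f+o(k).$$
The last bound remains true if we temporarily join every two vertices of the same tile by a double edge. So Lemma 4(d) gives a clean set $\{v_1,\dots,v_s\}\subseteq F$ whose vertices lie in distinct tiles.

For each $j$, walk backwards from $v_j$ through the sets $K_i$ defined for $u_j$. This gives a directed path from $u_j$ to $v_j$ with at most $t$ arcs. There are at least $t^2$ choices for each internal vertex, while the tiles already visited contain at most $s^2t$ vertices. So we can make all vertices of these paths, other than the $u_j$, lie in distinct tiles.

For every arc $w\to w'$ on the paths, replace $w'$ by $w$ in its tile. Then add $\{v_1,\dots,v_s\}$ as a new tile. This covers $s$ more vertices and changes at most $st$ tiles, all of which remain good. So it decreases (1), a contradiction. ∎

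## 5. Two uses of the exact degree bound

We use the following remark several times. Given boundedly many sets of size $\Omega(k)$ and $o(k^2)$ forbidden pairs, a random choice of one vertex from each set gives, with probability $1-o(1)$, distinct vertices with no forbidden pair.

Call an almost bipartite $s$-part **rigid** if $s\in\{2,4\}$ and all but $o(k^2)$ pairs between its sides have multiplicity $4/s$. A **remainder** of an $s$-part $C$ is a subset that omits $o(k)$ vertices of $C$ and has size divisible by $s$.

**Lemma 8.** *Let $C$ be an almost bipartite $s$-part. Its sides $A,B$ can be chosen so that the following hold.*

(a) *A remainder $C'$ has a perfect $s$-tiling if $s$ divides $|C'\cap B|$.*

(b) *If $C$ is rigid on no subsequence, every remainder has a perfect $s$-tiling.*

(c) *If $C$ is rigid and $|C|\ge sk$, there are two vertices such that every remainder containing them has a perfect $s$-tiling.*

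*Proof.* Only $o(k)$ vertices send at least $k$ edges to their own side. Move them to the other side. Now every vertex sends at most $k+o(k)$ edges to its own side.

Call a pair *weak* if it has multiplicity 0, or if it has multiplicity 1 and $s\le3$. Suppose $v$ forms weak pairs with $\Omega(k)$ vertices of one side. Then $v$ and an independent set of $s-1$ of those vertices form a good set. We can choose the independent set to avoid any $o(k)$ given vertices.

(a) Every vertex forms weak pairs with at least $k/2-o(k)$ vertices of its own side. Also, all but $o(k)$ vertices have degree $o(k)$ in their own side. Greedily cover the exceptions by disjoint good $s$-sets, each within one side of $C'$.

What is left of each side has size $\Omega(k)$, divisible by $s$, and maximum degree $o(k)$. Divide it into $s$ equal families of singletons and apply Lemma 6.

(b) The average multiplicity between the sides is at most $4/s+o(1)$. If only $o(k^2)$ of these pairs were weak on some subsequence, this would force $s\in\{2,4\}$ and make $C$ rigid there. Hence $\Omega(k)$ vertices of $B$ each form weak pairs with $\Omega(k)$ vertices of $A$. Remove at most $s-1$ good $s$-sets, each with exactly one vertex in $B$, so that (a) applies.

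(c) By symmetry assume $|A|\ge sk/2$. Choose $x\in B$ that has $o(k)$ neighbours in $B$ and multiplicity $4/s$ to all but $o(k)$ vertices of $A$. Since $d(x)<2k$, some $w\in A$ has $\mu(xw)<4/s$. These are the two vertices.

By (a), it suffices to find in the remainder, for each $1\le b\le s-1$, a good $s$-set with exactly $b$ vertices in $B$. For $s=2$ take $\{x,w\}$.

For $s=4$ we have $\mu(xw)=0$. There are $\Omega(k)$ vertices $a\in A$ with $\mu(aw)=0$ and $\mu(ax)=1$. There are also $\Omega(k)$ vertices $y\in B$ with $\mu(yx)=0$ and $\mu(yw)\le1$. Add to $\{x,w\}$ two random vertices of these kinds, from the required sides. With probability $1-o(1)$, the resulting set induces a subgraph of $K_{b,4-b}$ minus an edge, and so is good. ∎

**Lemma 9.** *Let $C$ be an $s$-part that splits on no subsequence.*

(a) *If $s\ge2$, any set of at least $k-o(k)$ vertices of $C$ contains a clean pair.*

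(b) *If $|C|=sk+j$ with $j>0$, then $C$ contains $j$ disjoint good $(s+1)$-sets.*

*Proof.* (a) Otherwise, on a subsequence, $k-o(k)$ vertices are pairwise joined by double edges. Only $o(k^2)$ edges leave this set, so $C$ splits.

(b) Let $\mathcal B$ be a largest family of disjoint good $(s+1)$-sets in $C$. Suppose $|\mathcal B|<j$ on a subsequence. The set $R$ of vertices of $C$ outside its members has size $sk-o(k)$ and contains no good $(s+1)$-set. Let $X\subseteq R$ be a clean $s$-set. By Lemma 4(a), every $w\in R\setminus X$ has $d(w,X)\ge2$.

We claim that if $s\ge2$, then $X$ has no isolated vertex. Suppose $x$ is one. By the degree bound, all but $o(k)$ vertices $w\in R$ have $d(w,X)=2$, and these vertices receive $2k-o(k)$ edges from $x$. None has $\mu(wx)=1$, since $X+w$ would then be good by Lemma 4(a). So $k-o(k)$ of them are doubly joined to $x$ and have no other neighbour in $X$. By (a), two of these form a clean pair. Replacing $x$ by this pair gives a clean $(s+1)$-set in $R$, a contradiction.

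Thus for $s\ge2$ at most $s(2k-2)$ edges leave $X$. So at most $s(k-1)$ vertices outside $X$ send two or more edges to $X$. This last conclusion also holds for $s=1$. Hence at least $j$ vertices $w\in C\setminus X$ have $d(w,X)\le1$. All of them lie in members of $\mathcal B$, so some member contains two of them.

By Lemma 4(d), $R$ contains $j$ disjoint clean $s$-sets. Two of them, $X$ and $X'$, lead to the same member of $\mathcal B$. That member contains distinct $w,w'$ such that $X+w$ and $X'+w'$ are good. Replacing it by these two sets enlarges $\mathcal B$, a contradiction. ∎

## 6. Proof of Theorem 2

We divide $H$ into parts, remove a few good $r$-sets to correct their sizes, tile each part, and combine the tilings.

**The parts.** Start with the $r$-part $V(H)$. Whenever a part splits on a subsequence, pass to that subsequence and split it. This ends with $s_i$-parts $C_1,\dots,C_p$, where $\sum s_i=r$. There are $o(k^2)$ edges between parts, and no part splits on any subsequence.

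Put $\varepsilon=1/(10r^2)$. Only $o(k)$ vertices send more than $\varepsilon k$ edges outside their part. If such a vertex sends more than $(2-\varepsilon)k$ edges to some part, move it there. Otherwise move it to a separate set $Z$. Now:

- every vertex of a part sends at most $2\varepsilon k$ edges to the other parts;
- every vertex of $Z$ sends at most $(2-\varepsilon)k+o(k)$ edges to each part.

Moreover, all but $o(k)$ vertices of the parts send only $o(k)$ edges to other parts. Call these vertices *typical*.

Write $|C_i|=s_ik+j_i$, so that $j_i=o(k)$ and $|Z|+\sum j_i=0$. Call $C_i$ *deficient* if $j_i<0$. Pass to a subsequence on which the signs of the $j_i$ are constant. We may also assume that, for each part, each of the properties "almost bipartite" and "rigid" either holds or fails on every subsequence.

Choose sides as in Lemma 8. In each rigid part that is not deficient, *reserve* the two vertices given by Lemma 8(c).

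**Seeds.** In each part with $j_i>0$, choose $j_i$ disjoint good $(s_i+1)$-sets by Lemma 9(b). If the part is rigid, simply take independent sets in one side that avoid the reserved vertices. These sets, and the singletons of $Z$, are the *seeds*. Their number is
$$m=\sum_{j_i<0}|j_i|=o(k).$$
Assign $|j_i|$ seeds to each deficient part $C_i$, using every seed once.

**Extending the seeds.** We extend each seed $S$ to an $r$-set by adding a *piece* from every part $C_i$ not containing $S$. The piece has $s_i-1$ vertices if $S$ is assigned to $C_i$, and $s_i$ vertices otherwise. We choose the pieces one at a time, part by part.

Call a vertex of $C_i$ *available* if it is typical, is not reserved, lies in no seed or earlier piece, and has no neighbour in an earlier piece for $S$. At each step all but $o(k)$ vertices of $C_i$ are available.

Let $D$ be the number of edges from $S$ to $C_i$. Always $D\le(2-\varepsilon)k+o(k)$. If $S$ lies in a part, then $D\le2(r+1)\varepsilon k\le2k/3$.

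By Lemma 5, the available vertices contain $k-o(k)$ disjoint clean sets of the required size. Choose one that receives the fewest edges from $S$. It receives at most one edge, and none if $D\le2k/3$. We make two refinements to this rule.

1. If the piece has size 2 and $D<k$, use Lemma 9(a) to choose a clean pair of available non-neighbours of $S$.

2. In a deficient rigid part, leave one piece of size $s_i-1$ until last. Prescribe its number of vertices in the side $B$, between $0$ and $s_i-1$, so that the number of unused vertices of $B$ becomes divisible by $s_i$.
   - If $s_i=2$, apply the usual rule to the $k-o(k)$ available singletons of the required side.
   - If $s_i=4$, each side has at least $\varepsilon k-o(k)$ available non-neighbours of $S$. A random choice among them gives a triple with the prescribed split that is independent or induces $P_3$.

Each resulting $r$-set is good. Its seed and pieces are good, and there are no edges between its pieces. A seed lying in a part sends no edges to its pieces, so only seeds $\{z\}\subseteq Z$ need checking.

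Since $d(z)<2k$, at most two parts have $D>2k/3$, and at most one has $D\ge k$. So $z$ sends at most two edges to its pieces. If it sends two, they go to different clean pieces, not both of size 2. By Lemma 4(a), $z$ together with the pieces containing its neighbours is good. Hence the whole $r$-set is good.

**Finishing.** Remove these $m$ good $r$-sets. Exactly $s_i(k-m)$ vertices remain in each $C_i$. This remainder has a perfect $s_i$-tiling:

- by Lemma 7 if $C_i$ is not almost bipartite;
- by Lemma 8(b) if it is almost bipartite but not rigid;
- by Lemma 8(a) if it is rigid and deficient;
- by Lemma 8(c) if it is rigid and not deficient.

Each of these $p$ tilings has $k-m$ tiles. Each tile has edges to at most $2r\varepsilon k\le(k-m)/(2p)$ tiles in other parts. Lemma 6 therefore combines them into $k-m$ good $r$-sets. Together with the $m$ extended seeds, these form a perfect $r$-tiling of $H$.

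This contradicts the choice of $H$ and proves Theorem 2, and hence Theorem 1. ∎
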